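\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\redH}{\overline{H}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tot}{\operatorname{Tot}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
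\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$L^p$-cohomology below the rank]{Solvable Lie groups and non-vanishing below the rank in $L^p$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reduced $L^p$-cohomology of a solvable Lie group need not vanish below the codimension of its exponential radical. This gives a negative answer to the solvable analogue of Gromov's question on vanishing below the rank. There are counterexamples of every rank $r\ge 3$ in degree two, which is the lowest possible degree, and there are counterexamples for every $p\in(1,\infty)$. On the other hand, we prove vanishing up to degree $k$, for all $p$, whenever the modular character is not a linear combination of $k$ weights.
\end{abstract}

\maketitle

\section{Introduction}

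The $L^p$-cohomology of a semisimple Lie group with finite center vanishes in all degrees below the real rank. This was predicted by M.~Gromov~\cite[p.~253]{gromov} and, after partial results in~\cite{BR20,lopez}, was recently proved by S.~Bader, Sh.~Bader, U.~Bader and R.~Sauer~\cite[Corollary~5.16]{BBBS}. Since $L^p$-cohomology is a quasi-isometry invariant~\cite{BR20}, their theorem can be read as a statement about the solvable group $AN$ in an Iwasawa decomposition.

In this article we decide whether such a statement holds for all solvable Lie groups. We begin with the relevant notion of rank.

A simply connected solvable Lie group is \emph{triangulable} if its adjoint representation has only real eigenvalues. Every connected Lie group is quasi-isometric to a triangulable one~\cite{C08}. Lie groups carry left-invariant Riemannian metrics. We write $L^pH^k$ and $L^p\redH^k$ for de Rham $L^p$-cohomology and its reduced version (see Section~\ref{sec:review}). Throughout, $1<p<\infty$ and $1/p+1/q=1$.

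\begin{definition}
Let $G$ be a triangulable group with Lie algebra $\frg$.
\begin{enumerate}
\item The \emph{exponential radical} of $G$ is the intersection of its lower central series. Its codimension is the \emph{rank} $\rk(G)$.
\item Let $\frg=\bigoplus_{\mu\in\frc^*}\frg_\mu$ be the decomposition into generalized eigenspaces of a Cartan subalgebra $\frc=\frg_0$. The \emph{weights} of $G$ are the $\mu$ with $\frg_\mu\ne0$. The \emph{modular character} is $h=\sum_\mu\dim(\frg_\mu)\mu=\tr\ad|_{\frc}$.
\end{enumerate}
\end{definition}

By a theorem of Y.~Cornulier~\cite{C08}, $\rk(G)$ is the dimension of the asymptotic cones of $G$. For $G=AN$ it is the real rank. To our recollection, the following question is recorded by M.~Bourdon and B.~R\'emy in~\cite{BR23} and credited there to Cornulier; the wording is ours.

\begin{question}\label{question}
Let $G$ be a triangulable group. Is $L^p\redH^k(G)=0$ for every $p$ and every $k<\rk(G)$?
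\end{question}

Already $G=\bbR^2$ shows that one has to use reduced cohomology here. The answer is positive for $k=1$: by work of Pansu~\cite{P07}, Tessera~\cite{tessera} and Cornulier--Tessera~\cite{CT}, a connected Lie group with $L^p\redH^1\neq0$ is Gromov hyperbolic. For results in degree equal to the rank we refer to~\cite{BR23,BR25}.

\begin{example}\label{ex:groups}
Let $m\ge1$ and $n\ge m+2$, and let $e_0,\dots,e_{n-1}$ be the standard basis of $\bbR^n$. For $u\in\bbR^m$ define $J(u)\in\GL_n(\bbR)$ by
\[
J(u)e_0=e_0+\sum_{i=1}^m u_ie_i+\tfrac12|u|^2e_{m+1},\qquad
J(u)e_i=e_i+u_ie_{m+1}\quad(1\le i\le m),
\]
and $J(u)e_i=e_i$ for $i>m$. Then $J(u)$ is unipotent and $J(u)J(v)=J(u+v)$. Let
\[
G_{m,n}=\bbR^n\rtimes(\bbR\times\bbR^m),\qquad\text{where $(t,u)$ acts by $e^tJ(u)$.}
\]
This group is triangulable with exponential radical $\bbR^n$, so its rank is $m+1$. For $n=m+2$ it is generated by the translations, the dilations and a group of null rotations of Minkowski space.
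\end{example}

Our main result answers Question~\ref{question} in the negative.

\begin{theorem}\label{thm:degree two}
If $(2n+m)/3<p<n$, then
\[
L^p\redH^2(G_{m,n})\ne0.
\]
\end{theorem}

For instance, the group $G_{2,4}=\bbR^4\rtimes\bbR^3$ has rank three, and its second reduced $L^p$-cohomology is non-zero for $10/3<p<4$. By the result in degree one, no counterexample has smaller degree or smaller rank. Taking $m=r-1$ and $n=\lfloor p\rfloor+1$ we obtain the following.

\begin{corollary}
For every $r\ge3$ and every $p>r+1$ there is a triangulable group $G$ of rank $r$ with $L^p\redH^2(G)\ne0$.
\end{corollary}

One might hope to save the vanishing by restricting to small exponents, such as $p=2$. One might also replace the rank by the codimension of the nilradical, which is equal to $1$ for $G_{m,n}$. The next theorem (proved in Subsection~\ref{subsec:all p}) rules out both possibilities at once. Note that $2/(p+1)<1$.

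\begin{theorem}\label{thm:all p}
Let $p\in(1,\infty)$ and $\delta>0$. There is a triangulable group $G=\bbR^N\rtimes\bbR^r$ with the following properties:
\begin{enumerate}
\item $\bbR^N$ is the nilradical of $G$, and some element of $\bbR^r$ contracts it. In particular, $\rk(G)=r$.
\item $L^p\redH^k(G)\ne0$ for some $k<\bigl(\frac{2}{p+1}+\delta\bigr)r$.
\end{enumerate}
\end{theorem}

In all these groups the modular character is a linear combination of few weights. This is forced by the following vanishing theorem (proved in Section~\ref{sec:vanishing}), which holds for unreduced cohomology.

\begin{theorem}\label{thm:vanishing}
Let $G$ be a triangulable group and $k\ge1$. If the modular character of $G$ is not a linear combination of $k$ weights, then
\[
L^pH^i(G)=0\quad\text{for every $i\le k$ and every $p$.}
\]
\end{theorem}

\begin{corollary}\label{cor:generic}
Let $G$ be a triangulable group of rank $r\ge2$. In each of the following cases one has $L^pH^i(G)=0$ for all $i<r$ and all $p$.
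\begin{enumerate}
\item $G$ has exactly $r$ non-zero weights, and they are linearly independent.
\item $G=\bbR^N\rtimes\bbR^r$ with $N\ge r$, and the $N$-tuple of weights of $\bbR^r$ on $\bbR^N$ lies outside a proper algebraic subset that depends only on $N$ and $r$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:vanishing} is deduced from the vanishing for all intersections of a family of subalgebras. Bader, Furman and Sauer~\cite{BFS} proved a criterion of this type for the $L^2$-Betti numbers of discrete groups, using intersections of conjugates of a subgroup. Our subalgebras play the role of the Levi subgroups in~\cite{BS,BBBS}. For each of them we use P.~Pansu's method of contracting forms along a flow~\cite{P08}.

\begin{remark}
By~\cite{C11}, the asymptotic cones of $G_{m,n}$ are bilipschitz equivalent to those of $\bbH^{n+1}\times\bbR^m$. The latter space has no reduced $L^p$-cohomology at all, since translations along $\bbR^m$ act trivially on cohomology and tend weakly to zero. So the asymptotic cones of a Lie group do not determine whether $L^p\redH^2$ vanishes.

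Our counterexamples rely on non-trivial Jordan blocks. We do not settle Question~\ref{question} for the subclass of groups $N\rtimes\bbR^r$ with diagonalizable action, nor for groups of non-positive curvature, beyond the cases covered by Theorem~\ref{thm:vanishing}.
\end{remark}

\section{$L^p$-cohomology}\label{sec:review}

Let $G$ be a connected Lie group. Forms have complex coefficients, which does not affect vanishing. Derivatives are taken in the sense of distributions. The space $L^pH^k(G)$ is the quotient of the space of closed $k$-forms in $L^p$ by the subspace of those that have a primitive in $L^p$. Dividing by the $L^p$-closure of this subspace gives $L^p\redH^k(G)$.

We need two standard lemmas, compare~\cite{GT,P08}, and include their short proofs.

\begin{lemma}\label{lem:duality}
Let $\omega\in L^p$ and $\omega'\in L^q$ be smooth closed forms on $G$ of degrees $k$ and $\dim G-k$. If $\int_G\omega\wedge\omega'\ne0$, then $L^p\redH^k(G)\ne0$.
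\end{lemma}

\begin{proof}
By completeness there are functions $\rho_i\in C_c^\infty(G)$ with $0\le\rho_i\le1$, $\rho_i\to1$ pointwise and $\|d\rho_i\|_\infty\to0$. If $\eta$ is a $(k-1)$-form with $\eta,d\eta\in L^p$, then
\[
\int d\eta\wedge\omega'=\lim_i\int d\eta\wedge\rho_i\omega'=\pm\lim_i\int\eta\wedge d\rho_i\wedge\omega'=0.
\]
Hence the continuous functional $\int(\cdot)\wedge\omega'$ descends to $L^p\redH^k(G)$.
\end{proof}

We view $\frg$ as the left-invariant vector fields and its enveloping algebra $U(\frg)$ as the left-invariant differential operators. Let $\pi(g)f(x)=f(xg)$. Since $L^p(G)$ is formed with the left Haar measure,
\begin{equation}\label{eq:norm}
\|\pi(\exp Z)f\|_p=e^{\tr(\ad Z)/p}\|f\|_p\qquad(Z\in\frg).
\end{equation}
For a subalgebra $\frh\subset\frg$ we set
\[
\calE_\frh=\{f\in L^p(G)\mid Df\in L^p(G)\text{ for all }D\in U(\frh)\}.
\]
This is an $\frh$-module, and a Fr\'echet space for the seminorms $\|Df\|_p$. Let $\calD$ be the $\frg$-module of distributions spanned by all $Df$ with $D\in U(\frg)$ and $f\in L^p(G)$. Thus
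\[
\calE_\frg\subset\calE_\frh\subset L^p(G)\subset\calD.
\]
We write $C^*(\frh,M)=\Lambda^*\frh^*\otimes M$ for the Chevalley--Eilenberg complex of an $\frh$-module~$M$. A left-invariant coframe identifies $C^*(\frg,\calD)$ with the complex of forms on $G$ with coefficients in $\calD$, endowed with the exterior derivative.

\begin{lemma}\label{lem:smoothing}
There is a chain map $T\colon C^*(\frg,\calD)\to C^*(\frg,\calE_\frg)$ such that $T\omega-\omega$ has a primitive in $L^p$ for every closed form $\omega\in L^p$.
\end{lemma}

\begin{proof}
Choose $\rho\in C_c^\infty(\frg)$ of integral one, supported in a neighborhood of $0$ on which $\exp$ is a diffeomorphism. With $R_g$ denoting right translation, put
\[
T\omega=\int_\frg R^*_{\exp X}\omega\;\rho(X)\,dX.
\]
This commutes with $d$. In a left-invariant coframe $R_g^*=\Ad^*(g)\otimes\pi(g)$, so $T$ is a matrix of operators $\pi(\phi)$ with $\phi\in C_c^\infty(G)$. For $D,D'\in U(\frg)$ the operator $D\pi(\phi)D'$ is again of this form, hence bounded on $L^p(G)$. Therefore $\pi(\phi)\calD\subset\calE_\frg$. If $\omega\in L^p$ is closed, then by Cartan's formula
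\[
\int_\frg\int_0^1\iota_XR^*_{\exp sX}\omega\;ds\,\rho(X)\,dX
\]
is a primitive of $T\omega-\omega$, and it lies in $L^p$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:degree two} and~\ref{thm:all p}}

All groups in this section have the form $E\rtimes A$, where $E$ and $A$ are Euclidean spaces and $A$ acts by a homomorphism $\varphi\colon A\to\GL(E)$. The product is $(x,a)(x',a')=(x+\varphi(a)x',a+a')$. The vector fields $\partial/\partial a_i$ and $\varphi(a)e$, with $e$ in the standard basis of $E$, are left-invariant. We declare them to be orthonormal and write $|\cdot|$ for the pointwise norm of forms. The Riemannian measure is
\begin{equation}\label{eq:haar}
e^{-h(a)}\,dx\,da,\qquad h(a)=\log\det\varphi(a).
\end{equation}
We put $\jp u=(1+|u|^2)^{1/2}$. The symbol $\lesssim$ denotes an inequality up to a constant factor that is independent of the point. We fix a smooth function $\chi\colon\bbR\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$.

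\subsection{A pair of closed forms}

Both theorems rest on the following lemma. Its point is the decay in $u$ that assertion~(1) provides when $\theta<3/2$. We use the coordinates $(x,t,u)$ on $G_{m,n}$.

\begin{lemma}\label{lem:pair}
There are smooth closed forms $\omega$ and $\omega'$ on $G_{m,n}$, of degrees $2$ and $n-1$ and supported in $\{t\le0\}$, with the following properties.
\begin{enumerate}
\item For every $p\in(1,\infty)$ and $\theta<2$,
\[
\int_{\bbR^n\times\bbR}\bigl(e^{-\theta t}|\omega|\bigr)^p\,dx\,dt\lesssim\jp u^{p(2\theta-3)}.
\]
\item For every $p\in(1,\infty)$ and $\theta<n-1$,
\[
\int_{\bbR^n\times\bbR}\bigl(e^{-\theta t}|\omega'|\bigr)^p\,dx\,dt\lesssim\jp u^{4p}.
\]
\item On $\{|u|\le1\}$ the form $\omega\wedge\omega'$ is the pull-back of a compactly supported form of top degree on $\bbR^n\times\bbR$ with non-zero integral.
\end{enumerate}
\end{lemma}

\begin{proof}
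For $\xi\in\bbR^n$ let
\[
Q(\xi,u)=\xi\cdot J(u)e_0=\xi_0+\sum_{i=1}^m\xi_iu_i+\tfrac12\xi_{m+1}|u|^2.
\]
At $\xi^*=e_0+2e_{m+1}$ we have $Q(\xi^*,u)=\jp u^2$. Since $|J(u)e_0|=1+|u|^2/2\le\jp u^2$, we get $Q(\xi,u)\ge\jp u^2/2$ for all $u$ and all $\xi$ in the open ball $B$ of radius $1/2$ about~$\xi^*$. Fix a non-zero $\phi\in C_c^\infty(B)$ and define
\[
f(x)=\int e^{i\xi\cdot x}\phi(\xi)\,d\xi,\qquad
F(x,u)=\int e^{i\xi\cdot x}\frac{\phi(\xi)}{iQ(\xi,u)}\,d\xi .
\]
These are smooth functions, and
\begin{equation}\label{eq:transport}
J(u)e_0\cdot\nabla_xF=f.
\end{equation}
The functions $Q$ and $\partial Q/\partial u_i$ are linear in $\xi$, with coefficients $O(\jp u^2)$ and $O(\jp u)$, respectively. So on $B$ each $\xi$-derivative of $1/Q$ is $O(\jp u^{-2})$, and each $\xi$-derivative of $\partial(1/Q)/\partial u_i$ is $O(\jp u^{-3})$. Integration by parts in $\xi$ gives the following bounds for the Euclidean gradients, where $w(x)=(1+|x|)^{-n}$:
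\begin{equation}\label{eq:bounds}
|\nabla f|\lesssim w(x),\qquad|\nabla_xF|\lesssim w(x)\jp u^{-2},\qquad|\nabla_uF|\lesssim w(x)\jp u^{-3}.
\end{equation}

Consider the following forms on $G_{m,n}$:
\[
\beta=f\,dx_0-dF,\qquad\alpha=d\beta=df\wedge dx_0.
\]
We evaluate them on the orthonormal frame $\partial_t$, $\partial_{u_i}$, $X_l=e^tJ(u)e_l$. One has $dx_0(X_0)=e^t$. For $l\ge1$ one has $dx_0(X_l)=0$, and the Euclidean length of $X_l$ is at most $e^t\jp u$. So the only components of $\alpha$ that can be non-zero are $\alpha(X_l,X_0)=e^t\,df(X_l)$ with $l\ge1$. Hence
\begin{equation}\label{eq:alpha}
|\alpha|\lesssim w(x)\,e^{2t}\jp u.
\end{equation}
Further, $\beta(\partial_t)=0$, and $\beta(X_0)=0$ by~\eqref{eq:transport}. On the remaining vectors of the frame $\beta$ agrees with $-dF$. Hence~\eqref{eq:bounds} yields
\begin{equation}\label{eq:beta}
|\beta|\lesssim w(x)\bigl(e^t\jp u^{-1}+\jp u^{-3}\bigr).
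\end{equation}

Let $s=t+2\log\jp u$, so that $|ds|\le2$, and define
\[
\omega=d\bigl(\chi(s)\beta\bigr)=\chi(s)\alpha+\chi'(s)\,ds\wedge\beta.
\]
This form is supported in $\{s\le0\}\subset\{t\le0\}$. On the support of $\chi'(s)$ the quantities $e^t$ and $\jp u^{-2}$ are comparable, and thus the right-hand sides of~\eqref{eq:alpha} and~\eqref{eq:beta} are comparable. Therefore $|\omega|\lesssim w(x)e^{2t}\jp u$ everywhere. As $w\in L^p(\bbR^n)$, the integral in~(1) is at most a constant times
\[
\jp u^p\int_{-\infty}^{-2\log\jp u}e^{p(2-\theta)t}\,dt=\frac{\jp u^{p(2\theta-3)}}{p(2-\theta)}.
\]
This proves~(1).

We may regard $\alpha$ as a form on $\bbR^n$. It is non-zero, because $\xi_{m+1}\phi(\xi)$ and hence $\partial f/\partial x_{m+1}$ do not vanish identically. Choose a smooth compactly supported $(n-2)$-form $\gamma$ on $\bbR^n$ with $\int\alpha\wedge\gamma=1$, and define
\[
\omega'=d\bigl(\chi(t+2)\gamma\bigr)=\chi(t+2)\,d\gamma+\chi'(t+2)\,dt\wedge\gamma.
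\]
This form is supported in $\{t\le-2,\ x\in\operatorname{supp}\gamma\}$, and its second summand in $\{-3\le t\le-2\}$. Since $\det J(u)=1$, the minors of $J(u)$ of sizes $n-1$ and $n-2$ are, up to sign, the minors of $J(-u)$ of sizes $1$ and $2$. These are $O(\jp u^4)$. Thus $|\omega'|\lesssim e^{(n-1)t}\jp u^4$, which proves~(2).

If $|u|\le1$ and $t\le-2$, then $s<-1$, so $\omega=\alpha$. Moreover $\alpha\wedge d\gamma=0$, being a form of degree $n+1$ on $\bbR^n$. Hence $\omega\wedge\omega'=\chi'(t+2)\,dt\wedge\alpha\wedge\gamma$ on $\{|u|\le1\}$. This proves~(3).
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:degree two}}

For $G_{m,n}$ we have $h=nt$. The assumption $3p>2n+m$ implies $n/p<2$. By~\eqref{eq:haar} and Lemma~\ref{lem:pair}(1) with $\theta=n/p$,
\[
\|\omega\|_p^p\lesssim\int_{\bbR^m}\jp u^{2n-3p}\,du<\infty.
\]
Let $\kappa$ be a smooth $m$-form in the variable $u\in\bbR^m$, of integral one and supported in $\{|u|\le1\}$. The form $\omega'\wedge\kappa$ is closed of degree $\dim G_{m,n}-2$. The assumption $p<n$ means that $n/q<n-1$. So Lemma~\ref{lem:pair}(2), with the exponent $q$ and $\theta=n/q$, shows that $\omega'\wedge\kappa\in L^q$. Finally, $\int\omega\wedge\omega'\wedge\kappa\ne0$ by Lemma~\ref{lem:pair}(3). The theorem follows from Lemma~\ref{lem:duality}.\qed

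\subsection{Conclusion of the proof of Theorem~\ref{thm:all p}}\label{subsec:all p}

Let $j$ and $m$ be integers with
\[
1\le m<p(j-4).
\]
We construct a group with property~(1) of the theorem, of rank $r=j+m+2$, whose reduced $L^p$-cohomology is non-zero in degree $k=2j+4$. This suffices: if $m$ is chosen maximal, then $k/r\to2/(p+1)$ as $j\to\infty$.

Put $n=m+2$ and choose $\epsilon\in(0,1/2)$ so small that
\begin{equation}\label{eq:epsilon}
jp(1-2\epsilon)-4p>m\qquad\text{and}\qquad q(1-2\epsilon)>1.
\end{equation}

\subsubsection*{The group}
Let $A=\bbR^r$ have the coordinates $t_0,\dots,t_j$, $u=(u_1,\dots,u_m)$ and $\tau$. Abbreviate $\bar t=t_1+\dots+t_j$, and consider the linear forms
\[
\tau_0=\tau,\qquad\tau_l=\tau+u_l\quad(1\le l\le m),\qquad\tau_{m+1}=2p(\tau+t_0+\bar t\,).
\]
Put $\sigma=\tau_0+\dots+\tau_{m+1}$ and $\Theta=(2-\epsilon)t_0+(1+\epsilon)\bar t$. Define the linear form $\lambda$ by
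\begin{equation}\label{eq:lambda}
(p-1)\lambda=3t_0+n\bar t+\sigma-p\Theta.
\end{equation}
On the right-hand side the coefficients of $t_0,\dots,t_j$ are positive, and the coefficient of $\tau$ is $m+1+2p>p-1$. Consequently,
\begin{equation}\label{eq:lambda bound}
e^\lambda\lesssim e^\tau\quad\text{on the set}\quad\{\tau\le0,\ t_0,\dots,t_j\le0,\ |u|\le1\}.
\end{equation}

Let $E=\bbR^3\oplus(\bbR^n)^j\oplus\bbR^{m+2}\oplus\bbR$. Its coordinates are $x^0\in\bbR^3$, $x^1,\dots,x^j\in\bbR^n$ and the real numbers $y_0,\dots,y_{m+1},z$. We let $A$ act by
\begin{gather*}
x^0\mapsto e^{t_0}J(\tau)x^0,\qquad x^i\mapsto e^{t_i}J(u)x^i\quad(1\le i\le j),\\
y_l\mapsto e^{\tau_l}y_l,\qquad z\mapsto e^\lambda z.
\end{gather*}
Here $J(\tau)$ refers to $G_{1,3}$ and $J(u)$ to $G_{m,n}$. The group $G=E\rtimes A$ is triangulable. Its weights span $A^*$, so $E$ is the nilradical. The forms $t_i$, $\tau_l$ and $\lambda$ are all negative at the element with $\tau=t_0=\dots=t_j=-1$ and $u=0$. So this element contracts $E$, and property~(1) holds.

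The modular character is $h=3t_0+n\bar t+\sigma+\lambda$. From~\eqref{eq:lambda} we obtain
\begin{align}
h/p&=\lambda+(2-\epsilon)t_0+(1+\epsilon)\bar t,\label{eq:hp}\\
h/q&=\sigma+(1+\epsilon)t_0+(n-1-\epsilon)\bar t.\label{eq:hq}
\end{align}

\subsubsection*{The forms}
The coordinates $(x^0,t_0,\tau)$ define a homomorphism $G\to G_{1,3}$, and for $1\le i\le j$ the coordinates $(x^i,t_i,u)$ define a homomorphism $G\to G_{m,n}$. Let $\omega_i$ and $\omega_i'$, $0\le i\le j$, be the pull-backs of the forms of Lemma~\ref{lem:pair} under these maps. Pulling back does not increase pointwise norms.

Let $\kappa$ be as in the previous subsection, and let $g\in C_c^\infty(\bbR)$ be real-valued and non-zero. Set
\[
\psi=\prod_{l=0}^{m+1}g(y_l)\prod_{l=0}^m\chi(\tau_l-2),\qquad
\psi'=\chi(\tau)\,\frac{dg}{dy}(y_0)\,g(z),\qquad
\nu=\bigwedge_{l=1}^{m+1}g(y_l)\,dy_l,
\]
and define the smooth closed forms
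\begin{align*}
\Omega&=\omega_0'\wedge\omega_1\wedge\dots\wedge\omega_j\wedge d\psi\wedge g(z)\,dz,\\
\Omega'&=\omega_0\wedge\omega_1'\wedge\dots\wedge\omega_j'\wedge d\psi'\wedge\nu\wedge\kappa.
\end{align*}
Their degrees are $2j+4$ and $j(n-1)+2m+4$, which add up to $\dim G=j(n+1)+2m+8$. It remains to check the hypotheses of Lemma~\ref{lem:duality}.

\subsubsection*{The form $\Omega$ lies in $L^p$}
Let $M=\max(\tau_0,\dots,\tau_m)$. On the support of $\Omega$ the variables $y,z$ are bounded, $M\le2$, and $t_i\le0$ for all $i$. We claim that $|d\psi|\lesssim e^M$ there. The derivative of $\psi$ along $e^{\tau_l}\partial_{y_l}$ is $O(e^{\tau_l})$. This is $O(e^M)$ for $l\le m$, and also for $l=m+1$, because $e^{\tau_{m+1}}\le e^{2p\tau}\lesssim e^\tau$ when $\tau\le2$. The derivatives of $\psi$ along $A$ are bounded and vanish unless $M\ge1$. This proves the claim.

Since $|dz|=e^\lambda$, equation~\eqref{eq:hp} now gives
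\[
e^{-h/p}|\Omega|\lesssim e^M\cdot e^{-(2-\epsilon)t_0}|\omega_0'|\cdot\prod_{i=1}^je^{-(1+\epsilon)t_i}|\omega_i|.
\]
We integrate the $p$-th power over $y$, $z$ and all $(x^i,t_i)$. By Lemma~\ref{lem:pair},
\[
\|\Omega\|_p^p\lesssim\int_{\{M\le2\}}e^{pM}\jp\tau^{4p}\jp u^{-jp(1-2\epsilon)}\,d\tau\,du.
\]
We have $M=\tau+\max(0,u_1,\dots,u_m)$. So for fixed $u$ we may use $M$ as the variable of integration, and $\jp\tau\lesssim\jp M\jp u$. Therefore
\[
\|\Omega\|_p^p\lesssim\int_{-\infty}^2e^{pM}\jp M^{4p}\,dM\cdot\int_{\bbR^m}\jp u^{4p-jp(1-2\epsilon)}\,du,
\]
which is finite by~\eqref{eq:epsilon}.

\subsubsection*{The form $\Omega'$ lies in $L^q$}
The support of $\Omega'$ lies over the set in~\eqref{eq:lambda bound}, and $y,z$ are bounded on it. The derivatives of $\psi'$ along $e^\tau\partial_{y_0}$ and $e^\lambda\partial_z$ are $O(e^\tau)$ and $O(e^\lambda)$. Its derivative along $\partial_\tau$ is bounded and supported in $\{-1\le\tau\le0\}$. So $|d\psi'|\lesssim e^\tau$ on the support of $\Omega'$, and $|d\psi'\wedge\nu|\lesssim e^\sigma$ there. By~\eqref{eq:hq},
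\[
e^{-h/q}|\Omega'|\lesssim e^{-(1+\epsilon)t_0}|\omega_0|\cdot\prod_{i=1}^je^{-(n-1-\epsilon)t_i}|\omega_i'|.
\]
Lemma~\ref{lem:pair} with the exponent $q$, the bound $|u|\le1$ and~\eqref{eq:epsilon} yield
\[
\|\Omega'\|_q^q\lesssim\int_\bbR\jp\tau^{-q(1-2\epsilon)}\,d\tau<\infty.
\]

\subsubsection*{The pairing}
On the support of $\Omega'$ we have $\tau_l\le1$ for $l\le m$. There the factors $\chi(\tau_l-2)$ of $\psi$ equal $1$ and their derivatives vanish. Hence in $\Omega\wedge\Omega'$ the factor $d\psi\wedge g(z)\,dz\wedge d\psi'\wedge\nu$ may be replaced by
\[
\pm\chi'(\tau)\Bigl(\frac{dg}{dy}(y_0)\Bigr)^2g(z)^2\prod_{l=1}^{m+1}g(y_l)^2\;d\tau\wedge dy_0\wedge\dots\wedge dy_{m+1}\wedge dz.
\]
This form has non-zero integral over the variables $(\tau,y,z)$ and is supported in $\{|\tau|\le1\}$. As $\kappa$ is supported in $\{|u|\le1\}$, Lemma~\ref{lem:pair}(3) applies to $\omega_i\wedge\omega_i'$ for every $0\le i\le j$. So $\int_G\Omega\wedge\Omega'$ is a product of non-zero integrals over the separate groups of variables $(x^i,t_i)$, $u$ and $(\tau,y,z)$. By Lemma~\ref{lem:duality}, $L^p\redH^{2j+4}(G)\ne0$.\qed

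\section{Proof of Theorem~\ref{thm:vanishing}}\label{sec:vanishing}

\subsection{A criterion in terms of intersections of subalgebras}

Let $G$ be a connected Lie group. In the next proposition each subalgebra comes with its own module of coefficients, whose elements are required to be smooth only along that subalgebra.

\begin{prop}\label{prop:intersections}
Let $\frh_1,\dots,\frh_\ell\subset\frg$ be subalgebras, each spanned by a subset of a fixed basis of $\frg$. Put $\frh_I=\bigcap_{i\in I}\frh_i$ for $\emptyset\ne I\subset\{1,\dots,\ell\}$. Assume that
\begin{enumerate}
\item every set of at most $k$ basis vectors is contained in some $\frh_i$, and
\item $H^b(\frh_I,\calE_{\frh_I})=0$ whenever $b+|I|-1\le k$.
\end{enumerate}
Then $L^pH^i(G)=0$ for every $i\le k$.
\end{prop}

\begin{proof}
If $I\subset I'$, then $\frh_{I'}\subset\frh_I$ and $\calE_{\frh_I}\subset\calE_{\frh_{I'}}$. So the alternating sums of restriction maps and the Chevalley--Eilenberg differentials define double complexes
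\[
K^{a,b}=\bigoplus_{|I|=a+1}C^b(\frh_I,\calE_{\frh_I}),\qquad
L^{a,b}=\bigoplus_{|I|=a+1}C^b(\frh_I,\calD)\qquad(a,b\ge0).
\]
Restriction of cochains and inclusion of coefficients give a commutative square
\[
\xymatrix{
H^i(\frg,\calE_\frg)\ar[r]\ar[d]&H^i(\Tot K)\ar[d]\\
H^i(\frg,\calD)\ar[r]&H^i(\Tot L).
}
\]
Let $i\le k$. By assumption~(2) we have $H^i(\Tot K)=0$.

We claim that the lower horizontal map is injective. Augment $L$ by the column $L^{-1,b}=C^b(\frg,\calD)$. The row $L^{*,b}$ is a direct sum over the sets $S$ of $b$ basis vectors. The summand of $S$ is the augmented cochain complex, with coefficients in $\calD$, of the simplex whose vertices are the indices $v$ with $S\subset\frh_v$. For $b\le k$ this simplex is non-empty by assumption~(1), so the row is exact. The other rows live in total degrees at least $k$. Hence the augmented total complex has no cohomology in degree $i-1$. Its long exact sequence proves the claim.

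It follows that the left vertical map is zero. Now let $\omega\in L^p$ be a closed $i$-form, and let $T$ be as in Lemma~\ref{lem:smoothing}. Then $T\omega=d\eta$ for some $\eta\in C^{i-1}(\frg,\calD)$, and so $T^2\omega=dT\eta$ with $T\eta\in L^p$. By Lemma~\ref{lem:smoothing}, the forms $\omega$, $T\omega$ and $T^2\omega$ define the same class in $L^pH^i(G)$. This class is therefore zero.
\end{proof}

\begin{lemma}\label{lem:contraction}
Let $\frh\subset\frg$ be a subalgebra. Assume that there is $Z\in\frh$ such that $\ad Z$ is nilpotent on $\frh$ and has non-zero trace on $\frg$. Then $H^b(\frh,\calE_\frh)=0$ for every $b\ge0$.
\end{lemma}

\begin{proof}
Rescale $Z$ so that the trace is $-p$, and let $g_s=\exp(sZ)$. For $D\in U(\frh)$ and $f\in\calE_\frh$, equation~\eqref{eq:norm} gives
\[
\|D\pi(g_s)f\|_p=e^{-s}\bigl\|\bigl(\Ad(g_{-s})D\bigr)f\bigr\|_p.
\]
By nilpotency, $\Ad(g_{-s})D$ is a polynomial in $s$ with coefficients in $U(\frh)$, and $g_s$ acts polynomially on $\Lambda^*\frh^*$. Consider the chain maps $\Phi_s=\Ad^*(g_s)\otimes\pi(g_s)$ of $C^*(\frh,\calE_\frh)$. We have just seen that, for every cochain $c$, each seminorm of $\Phi_sc$ decays exponentially as $s\to\infty$. If $c$ is a cocycle, then $\frac{d}{ds}\Phi_sc=d\iota_Z\Phi_sc$ by Cartan's formula. Therefore
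\[
c=-d\int_0^\infty\iota_Z\Phi_sc\,ds,
\]
where the integral converges in $C^*(\frh,\calE_\frh)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:vanishing}}

For a linear subspace $W\subset\frc^*$ let $\frg_W=\bigoplus_{\mu\in W}\frg_\mu$. Since $[\frg_\mu,\frg_{\mu'}]\subset\frg_{\mu+\mu'}$, this is a subalgebra. It contains $\frc$, and $\frg_W\cap\frg_{W'}=\frg_{W\cap W'}$.

Choose a basis of $\frg$ that is a union of bases of the $\frg_\mu$. Let $W_1,\dots,W_\ell$ be the subspaces spanned by at most $k$ weights, and put $\frh_i=\frg_{W_i}$. Assumption~(1) of Proposition~\ref{prop:intersections} holds by construction.

Let $W$ be the intersection of a non-empty family of the $W_i$. By hypothesis $h\notin W$. So there is $Z\in\frc$ with $h(Z)\ne0$ and $\mu(Z)=0$ for all $\mu\in W$. Then $\ad Z$ is nilpotent on $\frg_W$ and has non-zero trace on $\frg$. By Lemma~\ref{lem:contraction}, assumption~(2) holds as well, and the theorem follows.\qed

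\begin{proof}[Proof of Corollary~\ref{cor:generic}]
We apply Theorem~\ref{thm:vanishing} with $k=r-1$. In case~(1), $h$ is a combination of $r$ independent weights with positive coefficients, so it is not in the span of $r-1$ of them.

In case~(2) let $\mu_1,\dots,\mu_N\in(\bbR^r)^*$ be the weights on $\bbR^N$, listed with multiplicity, so that $h=\mu_1+\dots+\mu_N$. It suffices that
\[
\det(h,\mu_{i_1},\dots,\mu_{i_{r-1}})\ne0\qquad\text{for all }i_1<\dots<i_{r-1}.
\]
These conditions also force all $\mu_i$ to be non-zero, so that $\bbR^r$ is a Cartan subalgebra. As $N\ge r$, each of the determinants is a non-zero polynomial in $(\mu_1,\dots,\mu_N)$.
\end{proof}

\end{document}
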